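\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\Td}{\widetilde}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\gu}{\underline{\mathfrak g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quantization commutes with singular CR reduction}
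\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act on a compact connected CR manifold $X$ whose Levi form is positive on the zero level $Y$ of the CR moment map, and suppose that $\dim Y/G\geq3$. We show that quantization commutes with reduction without any regularity or freeness assumption. Restriction to $Y$ is an isomorphism from invariant CR functions on $X$ onto CR functions on the singular space $Y/G$, in the uniform norm and at every Sobolev order, with the exact loss of $\frac14\operatorname{codim}Y$ derivatives. If $X$ is strictly pseudoconvex, we obtain the same principle for Kohn--Rossi cohomology in all degrees below the CR dimension of $Y/G$. Examples show that the positivity assumptions and the restriction on the degree cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

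Let $(X,T^{1,0}X)$ be a compact CR manifold with an action of a compact Lie group $G$, and let $\mu$ be the CR moment map. The principle that quantization commutes with reduction predicts that the invariant part of the $\ddbar_b$-cohomology of $X$ can be read off from $\mu^{-1}(0)/G$. For the circle bundle of a positive line bundle this is the theorem of Guillemin and Sternberg \cite{GS}. It was extended to singular quotients by Sjamaar \cite{Sj} (see also \cite{MS}) and to higher cohomology by Teleman \cite{Te}.

In \cite{HH}, Hsiao and Huang described the $G$-invariant Szeg\"o kernel of a Levi non-degenerate CR manifold as a complex Fourier integral operator, assuming that $0$ is a regular value of $\mu$ and that $G$ acts freely on $\mu^{-1}(0)$. Given a transversal CR $S^1$ action, they deduced the principle for all large Fourier components. For CR functions, with Levi form positive near $\mu^{-1}(0)$, Hsiao, Ma and Marinescu \cite{HMM} dispensed with the $S^1$ action and showed that the restriction map is Fredholm. Orbifold quotients are treated in \cite{GH}. Recently Hsiao, Huang, Ma and Marinescu \cite{HHMM} proved that the restriction map is an isomorphism, with a loss of $\frac14\dim G$ derivatives, if the action on $\mu^{-1}(0)$ is free and the reduction is embeddable of dimension at least three.

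In all these works on CR manifolds, $0$ is a regular value of $\mu$. At a singular value, Galasso \cite{Ga} has computed scaling limits of the invariant Szeg\"o kernel of a positive line bundle, and Li \cite{Li}, following Hall and Kirwin \cite{HK}, has studied the norms of invariant sections. The purpose of this work is to prove the CR isomorphism theorem for arbitrary singularities of $\mu^{-1}(0)$, and to extend it to higher Kohn--Rossi cohomology.

We now state the results; some terminology is explained in Section~\ref{s:prelim}. Let $X$ be a compact connected orientable CR manifold of dimension $2n+1$, $n\geq2$, with Levi distribution $HX$ and complex structure $J$. Let $\omega_0$ be a nowhere vanishing real $1$-form annihilating $HX$. The Levi form is $\mathcal L(U,\ol V)=-\frac1{2i}d\omega_0(U,\ol V)$. Let $G$ be a compact Lie group, possibly disconnected, acting on $X$. The moment map $\mu:X\to\mathfrak g^*$ is given by $\langle\mu,\xi\rangle=\omega_0(\xi_X)$. Put $Y=\mu^{-1}(0)$ and $Y_G=Y/G$.

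\begin{ass}\label{a:1}
The action preserves $\omega_0$ and $J$. The set $Y$ is non-empty, and the Levi form is positive definite at every point of $Y$.
\end{ass}

Let $Y^\reg$ be the set of points near which the orbit type is constant in $Y$. It is a manifold, open and dense in $Y$, and $Y_G^\reg=Y^\reg/G$ is a strictly pseudoconvex CR manifold (see Section~\ref{s:red}). In order that there be CR equations on the reduction, we make

\begin{ass}\label{a:2}
Every component of $Y_G^\reg$ has dimension at least three.
\end{ass}

Both assumptions are in force until Section~\ref{s:ex}. (For $n=1$ they would force $G$ to act through a finite group.) Let $\A(X)^G$ be the algebra of continuous $G$-invariant CR functions on $X$. Let $\A(Y_G)$ be the algebra of continuous functions on $Y_G$ which are CR on $Y_G^\reg$. Both carry the supremum norm. We identify functions on $Y_G$ with invariant functions on $Y$ and write $\sigma u=u|_Y$. Our first main result is the following.

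\begin{theorem}\label{t:A}
The map $\sigma:\A(X)^G\to\A(Y_G)$ is an isometric isomorphism of algebras. In particular, $Y_G$ is connected.
\end{theorem}

It follows that $Y^\reg$ and $Y_G^\reg$ have pure dimension. We write
\[
c=\dim X-\dim Y^\reg,\qquad \dim Y_G^\reg=2\nu+1.
\]
If the action is locally free at one point of $Y$, then $c=\dim G$.

The flow of the Reeb field $T$ of $\omega_0$ preserves $Y$, and we use it to measure regularity on $Y$. For an integer $s\geq0$, the norm $\norm f_{Y,s}$ is equivalent to $\sum_{j\leq s}\norm{T^jf}_{L^2(Y)}$, where $L^2(Y)$ refers to the Riemannian measure of $Y^\reg$. The definition for real $s$ is \eqref{e:Ynorm}. Let $H^0_b(Y_G)_s$ be the completion of $\{f\in\A(Y_G);\,\norm f_{Y,s}<\infty\}$. Let $H^0_b(X)^G_s$ be the space of invariant CR distributions in the Sobolev space $H^s(X)$, with norm $\norm\cdot_s$. A CR distribution can be restricted to every Reeb orbit, so $\sigma$ is defined on this space.

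\begin{theorem}\label{t:B}
Let $s\in\R$. An invariant CR distribution $u$ on $X$ belongs to $H^s(X)$ if and only if $\norm{\sigma u}_{Y,s-c/4}<\infty$. There is a constant $C_s$ such that
\begin{equation}\label{e:B}
C_s^{-1}\norm u_s\leq\norm{\sigma u}_{Y,s-c/4}\leq C_s\norm u_s,\qquad u\in H^0_b(X)^G_s,
\end{equation}
and
\[
\sigma:H^0_b(X)^G_s\to H^0_b(Y_G)_{s-c/4}
\]
is an isomorphism. If $f\in\A(Y_G)$ is the restriction of a smooth function on $X$, then $\sigma^{-1}f$ is smooth.
\end{theorem}

For a free action this is the Sobolev isomorphism of \cite{HHMM}. Even in that case one hypothesis is removed, because the embeddability of $Y_G$ turns out to be automatic (Remark~\ref{r:free}).

We turn to higher degrees. Let $H^q_b(X)$ be the cohomology of $(\Omega^{0,\bullet}(X),\ddbar_b)$. Let $\OO_b$ be the sheaf of functions on $Y_G$ which are CR on $Y_G^\reg$ and are locally restrictions of smooth invariant functions on $X$.

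\begin{theorem}\label{t:C}
Suppose in addition that $X$ is strictly pseudoconvex. Then there are canonical isomorphisms
\[
H^q_b(X)^G\cong H^q(Y_G,\OO_b),\qquad 0\leq q<\nu.
\]
If $Y=Y^\reg$, for example if the action on $Y$ is free, then the right side is $H^q_b(Y_G)$ and the isomorphism is induced by restriction and descent of forms.
\end{theorem}

As far as we know, for $q>0$ this is new for free actions too, unless $X$ has a transversal CR $S^1$ action, where one can appeal to \cite{Te}.

Let us specialize to the situation of \cite{HH}. Suppose that $X$ has a transversal CR $S^1$ action commuting with $G$, with generator $T$, and that $\omega_0(T)=-1$. Let $H^0_{b,m}(X)^G\subset\A(X)^G$ and $H^0_{b,m}(Y_G)\subset\A(Y_G)$ be the subspaces of weight $m$.

\begin{corollary}\label{c:S1}
The map $\sigma:H^0_{b,m}(X)^G\to H^0_{b,m}(Y_G)$ is an isomorphism for every $m\in\mathbb Z$, and there is a constant $C$ independent of $m$ such that
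\[
C^{-1}\norm u_{L^2(X)}\leq(1+|m|)^{-c/4}\norm{\sigma u}_{L^2(Y)}\leq C\norm u_{L^2(X)},\qquad u\in H^0_{b,m}(X)^G.
\]
\end{corollary}

The corollary applies to the spaces $H^0(M,L^m)^G$, where $L$ is an equivariant Hermitian line bundle on a compact connected complex manifold $M$, positive along the zero level of the moment map, and the reduced space has positive dimension. If $L$ is positive everywhere, the isomorphism is Sjamaar's theorem. The uniform estimate seems to be new for a singular zero level even then. For a regular one, see \cite{MZ,HK}.

In Section~\ref{s:ex} we show that these results do not extend in the obvious further directions. For every signature with a negative eigenvalue, the theorem of \cite{HH} fails at a singular value. At a regular value it can fail for $m=1$. Theorem~\ref{t:C} fails for $q=\nu$, and it fails for $q=2<\nu$ if the Levi form is only assumed positive on $Y$. We do not know whether the case $q=1$ holds under that weaker assumption.

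\begin{remark}
We indicate the ideas of the proofs, which do not use a description of the invariant Szeg\"o kernel. We first embed a neighborhood of each orbit in $Y$ equivariantly in an affine variety, adapting Boutet de Monvel's embedding method \cite{BdM}. A Lewy type theorem on the singular quotient of this variety extends each $f\in\A(Y_G)$ to a fixed neighborhood of $Y$. This shows that the range of $\sigma$ has finite codimension, and we remove the defect by the conductor argument of \cite{HHMM}. Theorem~\ref{t:B} rests on a semi-classical estimate, proved by induction on isotropy groups. Theorem~\ref{t:C} is reduced to the torsion-freeness theorem of Koll\'ar and Takegoshi \cite{Ko,Ta}.
\end{remark}

\section{Preliminaries}\label{s:prelim}

\subsection{Standard notations}
We fix a $G$-invariant Hermitian metric on $X$ and write $d(\cdot,\cdot)$ for Riemannian distances. Neighborhoods of orbits and cut-off functions on $G$-manifolds are taken invariant. We put $\jk=(1+k^2)^{1/2}$. The tangent space to the orbit $Gx$ is $\gu_x$, and $G^\C$ is the complexification of $G$. A \emph{convex cut-off at $a$} is a smooth convex function $\tau$ on $\R$ with $\tau=0$ on $(-\infty,a]$ and $\tau'>0$ on $(a,\infty)$.

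We put $\alpha=-\omega_0$. Near $Y$ this is a contact form with $d\alpha(\cdot,J\cdot)>0$ on $HX$. The Reeb field is defined there by $\alpha(T)=1$, $d\alpha(T,\cdot)=0$.

\subsection{Quotients of affine varieties}
We use the Kempf--Ness theorem in the following form (see \cite{KN,He91,Sj,HeHu,HS}).

\begin{theorem}\label{t:KN}
Let $\M$ be a smooth affine $G^\C$-variety with $\M/G$ connected. Let $\pi:\M\to Q$ be the categorical quotient, so that $Q$ is irreducible and normal. Let $\rho$ be a smooth $G$-invariant strictly plurisubharmonic exhaustion of $\M$, and put $\Td Y=\{x;\,d\rho(J\gu_x)=0\}$.
\begin{enumerate}
\item Each fiber of $\pi$ meets $\Td Y$ in one $G$-orbit, which is the set of minima of $\rho$ on that fiber. The map $\Td Y/G\to Q$ is a homeomorphism. Thus $\rho|_{\Td Y}$ descends to a continuous function $\rho_0$ on $Q$.
\item There is a smooth dense Zariski open set $Q^\reg\subset Q$ such that $\Td Y^\reg=\Td Y\cap\pi^{-1}(Q^\reg)$ is the set where the orbit type is locally constant in $\Td Y$. It is a submanifold with one orbit type, and $\Td Y^\reg/G\to Q^\reg$ is a diffeomorphism. The map $d\pi$ identifies $T^{0,1}\M\cap\C T\Td Y^\reg$ with $T^{0,1}Q^\reg$, and $\rho_0$ is smooth and strictly plurisubharmonic on $Q^\reg$.
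\end{enumerate}
\end{theorem}

If $N$ is a unitary representation of a compact group $K$ and $\rho=|z|^2$, we write $Y_N$ for $\Td Y$. This is a real algebraic cone whose regular part is dense and of pure dimension. By (1), an invariant holomorphic polynomial which vanishes on $Y_N$ is zero.

\subsection{CR reduction}\label{s:red}
By a \emph{Hamiltonian datum} $(P,\beta,J,G)$ we mean a $G$-manifold $P$, an invariant $1$-form $\beta$ with $d\beta$ symplectic, and an invariant compatible almost complex structure $J$. We put $Y_P=\{x;\,\beta(\gu_x)=0\}$.

Let $y\in Y_P$ have stabilizer $K$, and let $\mathfrak m$ be a $K$-invariant complement of $\mathfrak k$ in $\mathfrak g$. The space $\gu_y$ is isotropic, so there is an orthogonal decomposition $T_yP=\gu_y\oplus J\gu_y\oplus N$ with $N$ complex. Take a basis $\xi_1,\dots,\xi_e$ of $\mathfrak m$ which is orthonormal at $y$. In unitary coordinates $z_j=x_j+iy_j$ on $N$ put $\beta_N=\frac12\sum(x_jdy_j-y_jdx_j)$.

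The Marle--Guillemin--Sternberg normal form (see \cite{SL}) identifies a neighborhood of $Gy$ with a neighborhood of the zero section of $G\times_K(\R^e\times N)$, where $\R^e=\mathfrak m^*$ has coordinates $\eta_j$. The differential at $y$ can be prescribed so that $\partial_{\eta_j}=J\xi_{j,P}$ and so that it is the identity on $N$. After adding to $\beta$ the differential of an invariant function, we have on the slice $\R^e\times N$
\begin{equation}\label{e:nf}
\beta|_{\R^e\times N}=\beta_N,\qquad\beta(\xi_{j,P})=-\eta_j,\qquad Y_P\cap(\R^e\times N)=\{0\}\times Y_N.
\end{equation}
In particular, $Y_P^\reg$ and $Y_P^\reg/G$ have pure dimension near $Gy$, and the codimension
\[
c=e+\dim_\R N-\dim Y_N
\]
is a locally constant function on $Y_P$. Since $Y_N$ is algebraic, Crofton's formula gives, for the balls $B(x,r)$ and locally uniformly in $x$,
\begin{equation}\label{e:vol}
\operatorname{vol}\big(Y_P^\reg\cap B(x,r)\big)\leq Cr^{\dim P-c}.
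\end{equation}
For $P=N$ the constant is uniform in $x$ and $r$.

Now let $y\in Y$. Choose an invariant hypersurface $P\supset Gy$ transversal to $T$. The Reeb flow identifies a neighborhood of $Gy$ with a \emph{flow box} $P\times(-\delta,\delta)$, in which $\alpha=dt+\beta$ and $Y=Y_P\times(-\delta,\delta)$. The CR structure becomes a family $J_t$, and $(P,\beta,J_0,G)$ is a Hamiltonian datum. If $y\in Y^\reg$, then $Y_N=N^K$, and $T^{0,1}_yX\cap\C T_yY$ is the $(0,1)$-part of $N^K$. These spaces define the strictly pseudoconvex CR structure of $Y_G^\reg$.

Cover $Y$ by finitely many flow boxes $P_i\times(-\delta_i,\delta_i)$, and take cut-off functions $\chi_i$ supported in them with $\sum\chi_i=1$ near $Y$. We define
\begin{equation}\label{e:Ynorm}
\norm f_{Y,s}^2=\sum_i\int_{Y_{P_i}^\reg}\norm{(\chi_if)(x,\cdot)}^2_{H^s(\R)}\,dv(x),
\end{equation}
where $dv$ is the Riemannian measure. Changes of flow box act by translations in $t$, so other choices give equivalent norms.

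\subsection{The equivariant Kohn Laplacian}
For the trivial representation, the closed range property behind the next lemma is due to \cite{HMM}.

\begin{lemma}\label{l:Kohn}
Let $V$ be a finite dimensional unitary representation of $G$. There is an operator $\mathcal R$ from equivariant $V$-valued $(0,1)$-forms to equivariant $V$-valued functions, continuous on $H^s$ for every $s\in\R$, such that $\Pi u:=u-\mathcal R\ddbar_bu$ is CR for every equivariant distribution $u$. Moreover, smooth functions are dense in $H^0_b(X)^G_s$.
\end{lemma}

\begin{proof}
Near $Y$ the Levi form is positive and $n\geq2$. Hence the Kohn Laplacian $\Box_b^{(1)}$ is hypoelliptic there, with a gain of one derivative in every Sobolev space \cite{FK,BG}. Let $\xi$ run through a basis of $\mathfrak g$. The Lie derivatives $L_{\xi_X}$ act on equivariant forms as operators of order zero, and $\Box_b^{(1)}-\sum L_{\xi_X}^2$ is elliptic on $X\setminus Y$.

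So for equivariant $a$, $\Box_b^{(1)}a\in H^s$ implies $a\in H^{s+1}$. On equivariant forms, $\Box_b^{(1)}$ therefore has compact resolvent, a finite dimensional smooth kernel, and a partial inverse $N_b:H^s\to H^{s+1}$. Take $\mathcal R=\ddbar_b^*N_b$. The Hodge decomposition gives $\ddbar_b\mathcal R\ddbar_bu=\ddbar_bu$.

If $u\in H^0_b(X)^G_s$, then Friedrichs' lemma and averaging give smooth invariant $u_j$ with $u_j\to u$ and $\ddbar_bu_j\to0$ in $H^s$. Then $\Pi u_j\to u$.
\end{proof}

\section{Equivariant embeddings near $\mu^{-1}(0)$}\label{s:emb}

Fix $y\in Y$ with stabilizer $K$, and write $H_yX=\gu_y\oplus J\gu_y\oplus N$, orthogonally for the Levi form. Let $W=\C\oplus N$, with coordinates $(w,z)$ and with $K$ acting trivially on $\C$. Put
\[
\M=G^\C\times_{K^\C}W,\qquad o=[1,0].
\]
Choose a real orthogonal representation $V_1$ of $G$ containing a vector $v_1$ with stabilizer $K$, and a unitary representation $V_2$ of $G$ containing $W$ as a $K$-submodule. By \cite{KN}, the orbit $G^\C v_1$ is closed and isomorphic to $G^\C/K^\C$, and its vectors of minimal norm form $Gv_1$. Hence $\iota[g,v]=(gv_1,gv)$ is a closed embedding of $\M$ in $V=(V_1\otimes\C)\oplus V_2$. The function $\psi_\M=|\iota|^2-|v_1|^2$ is a non-negative strictly plurisubharmonic exhaustion which vanishes exactly on $Go$.

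\begin{theorem}\label{t:emb}
There are a neighborhood $U$ of $Gy$ and an equivariant CR embedding $\Phi:U\to\M$ with $\Phi(y)=o$, with the following properties.
\begin{enumerate}
\item There is an invariant strictly plurisubharmonic exhaustion $\rho$ of $\M$ which, near $Go$, is a defining function of the hypersurface $\Phi(U)$.
\item There is an invariant regular function $p$ on $\M$, vanishing on $Go$, such that $\re p\geq C^{-1}d(\cdot,Go)^2$ on $\{\rho\leq0\}$ near $Go$.
\end{enumerate}
Moreover, there are smooth functions $e_\lambda\in\A(X)^G$ which converge pointwise, as $\lambda\to\infty$, to the characteristic function of $Gy$.
\end{theorem}

\begin{proof}
\emph{Step 1: a formal embedding.} The formal power series at $y$ annihilated by $T^{0,1}X$ form a power series ring in $n+1$ generators \cite{BdM}. By averaging, we choose generators on which $K$ acts linearly. They define a formal $K$-equivariant CR map $\zeta$ from $(X,y)$ to
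\[
E=\C T_yX/T_y^{0,1}X=(\gu_y\oplus J\gu_y)\oplus W.
\]
The fields $\xi_X$ act on this ring and so define formal holomorphic vector fields $\hat\xi$ on $E$. The formal map $\mathfrak m^\C\times W\to E$, $(\xi,v)\mapsto\exp(\hat\xi)v$, has invertible differential. Now $\mathfrak m^\C\times W$ is a chart of $\M$ at $o$, and the map is induced by the formal action of $G^\C$. It is thus a formal isomorphism $\Psi:(\M,o)\to(E,0)$ commuting with $\mathfrak g$ and $K$.

Let $\Sigma$ be a slice of the $G$-action at $y$. By Borel's lemma and averaging, there is a smooth $K$-equivariant map $\Sigma\to\M$ with Taylor series $\Psi^{-1}\zeta|_\Sigma$. Extend it to an equivariant map $\Phi_0:U=G\times_K\Sigma\to\M$. A $\mathfrak g$-equivariant formal map is determined by its restriction to $\Sigma$, so the Taylor series of $\Phi_0$ at $y$ is $\Psi^{-1}\zeta$. After shrinking $U$, the map $\Phi_0$ is an embedding which is CR to infinite order along $Gy$.

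\emph{Step 2: a peak function.} Let $\rho$ be an invariant strictly plurisubharmonic defining function of $\Phi_0(U)$ near $Go$. Multiplying $w$ by a constant, we have $d\rho=-\re dw$ at $o$. The invariant function $\rho+\re w$ is then critical along $Go$. Its real Hessian $S$ at $o$ has $\gu_o$ in its kernel, and $S(a,b)+S(Ja,Jb)$ is the Levi metric of $\rho$.

It follows that $S$ is positive definite on $J\gu_o$ and that $S(J\gu_o,N)=0$. On $N$, the form $\frac12S(z,z)$ is the sum of a positive Hermitian form and $\re q(z)$, where $q$ is a $K$-invariant holomorphic quadratic form. Put $p=w-q(z)-Cw^2$. Since $2(\re w)^2=|w|^2+\re w^2$, for large $C$ the function
\[
\rho+2C\rho^2+\re p
\]
vanishes to second order on $Go$ and has positive definite normal Hessian. This gives (2) for $\Phi_0$.

\emph{Step 3: correction.} Put $p_0=p\circ\Phi_0$ and $F_0=\iota\circ\Phi_0$. Let $\chi\in C_0^\infty(U)$ have small support and equal $1$ near $Gy$. The forms $\ddbar_bp_0$ and $\ddbar_bF_0$ are flat along $Gy$, and $\re p_0\geq C^{-1}d(\cdot,Gy)^2$. Hence $\ddbar_b(\chi e^{-\lambda p_0})$ and $\ddbar_b(\chi e^{-\lambda p_0}F_0)$ are $O(\lambda^{-\infty})$ in $C^\infty$. By Lemma~\ref{l:Kohn}, the CR maps
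\[
e_\lambda=\Pi(\chi e^{-\lambda p_0}),\qquad F_\lambda=\Pi(\chi e^{-\lambda p_0}F_0)
\]
differ from $\chi e^{-\lambda p_0}$ and $\chi e^{-\lambda p_0}F_0$ by $O(\lambda^{-\infty})$ in $C^\infty$. This proves the last assertion of the theorem.

It also shows that the $1$-jet of $F_\lambda/e_\lambda$ at $y$ tends to that of $F_0$. The $1$-jets at $y$ of equivariant CR maps defined near $Gy$ form a finite dimensional vector space, which is closed. So one such map $F$ has the same $1$-jet as $F_0$. The normal sequence of $\M$ in $V$ splits holomorphically, and by averaging it splits equivariantly. This gives an equivariant holomorphic retraction $r$ of a neighborhood of $Go$ in $V$ into $\M$. Put $\Phi=r\circ F$.

This CR map has the same $1$-jet as $\Phi_0$ along $Gy$. So it is an embedding near $Gy$, and Step 2 applies to it. Finally, replace the resulting local function $\rho$ by $\chi_1\rho+C\tau(\psi_\M)$. Here $\tau$ is a convex cut-off at a small $\varepsilon>0$, the cut-off $\chi_1$ equals $1$ on $\{\psi_\M\leq2\varepsilon\}$, and $C$ is large. This gives (1).
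\end{proof}

\begin{remark}\label{r:free}
Suppose that $G$ acts freely on $Y$. Apply Step 3 to the invariant projection $\M\to W$ in place of $\iota$. It shows that smooth elements of $\A(X)^G$ immerse $Y_G$ and separate its points. Thus $Y_G$ is embeddable, and smooth CR functions are dense among the CR distributions in $H^s(Y_G)$. On these distributions, \eqref{e:Ynorm} is equivalent to the usual Sobolev norm, because $T$ is elliptic on the characteristic set of $\ddbar_b$. So $H^0_b(Y_G)_s$ is the space considered in \cite{HMM,HHMM}.
\end{remark}

\section{The proof of Theorem~\ref{t:A}}

\subsection{Preparation}
We identify $U$ with $\Phi(U)$ and put $U_{y,\delta}=\{x\in U;\,\re p(x)<\delta\}$. For small $\delta$ these sets are relatively compact in $U$ and form a basis of neighborhoods of $Gy$. On a hypersurface, continuous CR functions are locally uniform limits of holomorphic functions, by the Baouendi--Treves theorem. Hence $\sigma$ does map $\A(X)^G$ into $\A(Y_G)$.

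\begin{lemma}\label{l:max}
\begin{enumerate}
\item Near a point of $X\setminus Y$ there is a submersion to $\C^n$ by which all invariant CR distributions are pulled back from holomorphic functions.
\item The map $\sigma:\A(X)^G\to\A(Y_G)$ is isometric.
\item Let $v$ be continuous and invariant on $\ol U_{y,\delta}$ and CR on $U_{y,\delta}\setminus Y$. Then $|v|$ attains its maximum on $Y$ or on $\{\re p=\delta\}$. If $v=0$ on $Y\cap\ol U_{y,\delta}$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $x\notin Y$ some $\xi_X$ is transversal to $HX$. Its local orbit space is a complex manifold by the Newlander--Nirenberg theorem, which gives (1); compare \cite{HHMM}. Thus, if the modulus of an invariant CR function has a maximum in a connected open subset of $X\setminus Y$, the function is constant on that subset. Such a subset has non-empty boundary, since $X$ is connected. This proves (2) and the first part of (3). For the second part, apply the first to $ve^{-\lambda p}$ and let $\lambda\to\infty$.
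\end{proof}

We also need a classical estimate (see \cite{Hen,BG}). Let $D$ be a relatively compact, smoothly bounded, strictly pseudoconvex open set in a Stein manifold of dimension at least two. If $g$ is continuous on $\partial D$ and $\ddbar_bg$ is bounded, then the Szeg\"o projection of $g$ extends to a function $F\in C(\ol D)\cap\OO(D)$, and
\begin{equation}\label{e:Henkin}
\sup_{\partial D}|F-g|\leq C_D\sup_{\partial D}|\ddbar_bg|.
\end{equation}

\subsection{Extension near $\mu^{-1}(0)$}
The first step of the next proof is a variant of the extension theorem of Lupacciolu and Tomassini \cite{LT}.

\begin{theorem}\label{t:loc}
Let $Y'$ be a neighborhood of $Gy$ in $Y$. There is $\delta>0$ with the following property. If $f$ is a bounded continuous function on $Y'/G$ which is CR on the regular part, then there is a continuous invariant CR function $u$ on $U_{y,\delta}$ with $u=f$ on $Y\cap U_{y,\delta}$ and $|u|\leq\sup|f|$.
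\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:KN} to $\M$ and $\rho$. Near $Go$ we have $Y=\Td Y\cap\{\rho=0\}$. The invariant vector field $v$ with $dd^c\rho(v,\cdot)=d^c\rho$ is transversal to $\{\rho=0\}$ there. Its flow rescales $d^c\rho$, and so preserves $\Td Y$ and $\Td Y^\reg$. Therefore, near $\pi(o)$, we have $d\rho_0\neq0$ on $Q^\reg\cap\{\rho_0=0\}$, and $\pi$ identifies the CR manifold $Y_G^\reg$ with this hypersurface. By Assumption~\ref{a:2}, $\dim Q\geq2$.

We regard $p$ as a function on $Q$. Let $O$ be a small neighborhood of $\pi(o)$. On $\ol O\cap\{\rho_0\leq0\}$ we have $\re p>0$ except at $\pi(o)$. So for small $\delta$ the set
\[
S=\{x\in O;\,\rho_0\leq0,\ \re p<\delta\}
\]
is relatively compact in $O$, and $\pi(U_{y,\delta})\subset O$. Let $h\not\equiv0$ be a regular function on $Q$ which vanishes on $Q\setminus Q^\reg$, with $|h|<1$ on $O$. Then $Q\setminus\{h=0\}$ is a Stein manifold.

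\emph{Step 1: extension to $S\setminus\{h=0\}$.} Fix $j\in\mathbb N$ and put $E=he^{-jp}$, $a=e^{-j\delta}$. The set $\{x\in O;\,\rho_0\leq0,\ |E|\geq a\}$ is compact in $O\setminus\{h=0\}$. Let $a<b<b'$, and let $\tau$ be a convex cut-off at $-\log b$. By Sard's theorem, for a generic large $C$ the set
\[
D=\{x\in O;\,|E|>a,\ \rho_0+C\tau(-\log|E|)<0\}
\]
is as required in \eqref{e:Henkin}. It coincides with $\{\rho_0<0\}$ where $|E|\geq b$.

Let $\chi$ be smooth, supported in $(b,\infty)$ and equal to $1$ on $[b',\infty)$. On $\partial D$, the functions $g_k=\chi(|E|)fE^k$ satisfy $|\ddbar_bg_k|\leq C(b')^k$. So there are $F_k\in C(\ol D)\cap\OO(D)$ with $|F_k-g_k|\leq C(b')^k$ on $\partial D$. Since $g_{k+1}=Eg_k$, the maximum principle gives
\[
|F_{k+1}-EF_k|\leq C(b')^k\quad\text{on }\ol D.
\]
Hence $F_k/E^k$ converges locally uniformly on $\ol D\cap\{|E|>b'\}$ to a continuous extension $F$ of $f$, holomorphic where $\rho_0<0$.

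Such an extension is unique, by the maximum principle applied to $FE^k$ with $k\to\infty$. Letting $b'\to a$ and then $j\to\infty$, we obtain $F$ on $S\setminus\{h=0\}$. If $|\lambda|>\sup|f|$, then $(f-\lambda)^{-1}$ also extends, and by uniqueness its extension is an inverse of $F-\lambda$. Thus $|F|\leq\sup|f|$.

\emph{Step 2: return to $X$.} Since $Q$ is normal, $F$ extends holomorphically to $S\cap\{\rho_0<0\}$. We have $\rho_0\circ\pi\leq\rho$, with equality only on $\Td Y$. So we may define $u=F\circ\pi$ on $U_{y,\delta}\setminus Y$ and $u=f$ on $Y\cap U_{y,\delta}$.

Write $h$ also for $h\circ\pi$. Its zero set has measure zero in $U$. The function $F\circ\pi$ is bounded and holomorphic on the side $\{\rho<0\}$ of $U_{y,\delta}$, and it is continuous up to the boundary outside $\{h=0\}$. Its boundary value $u$ is therefore CR. Also, $u$ is continuous outside $Y\cap\{h=0\}$.

\emph{Step 3: continuity.} Let $y'\in Y\cap U_{y,\delta}$, with peak function $p'$, and let $\varepsilon>0$. Choose $U'=U_{y',\delta'}\Subset U_{y,\delta}$ with $|f-f(y')|\leq\varepsilon$ on $Y\cap\ol{U'}$. Choose $\lambda$ with $2e^{-\lambda\delta'}\sup|f|\leq\varepsilon$. The function $h\,(u-f(y'))^ke^{-k\lambda p'}$ is continuous on $\ol{U'}$, and by Lemma~\ref{l:max} its modulus is at most $\varepsilon^k$. Taking $k$-th roots and letting $k\to\infty$, we get
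\[
|u-f(y')|\leq\varepsilon e^{\lambda\re p'}
\]
on $U'\setminus\{h=0\}$. The inequality extends to $U'\setminus Y$ by continuity, and it holds on $Y$ by the choice of $U'$. So $u$ is continuous at $y'$.
\end{proof}

\subsection{Extension away from $\mu^{-1}(0)$}

\begin{lemma}\label{l:codim}
The range of $\sigma$ has finite codimension in $\A(Y_G)$.
\end{lemma}

\begin{proof}
Cover $Y$ by finitely many sets $U_j$ given by Theorem~\ref{t:loc} with $Y'=Y$. Take $\chi_j\in C_0^\infty(U_j)$ with $\sum\chi_j=1$ near $Y$. For $f\in\A(Y_G)$, let $u_j$ be the local extensions and put $\Td f=\sum\chi_ju_j$.

By Lemma~\ref{l:max}(3), the $u_j$ depend linearly on $f$, and $\ddbar_b\Td f=\sum u_j\ddbar_b\chi_j$ vanishes on a neighborhood of $Y$ independent of $f$. By Lemma~\ref{l:max}(1) and Cauchy's estimates, $f\mapsto\ddbar_b\Td f$ is continuous from $\A(Y_G)$ to $C^\infty$. Hence $\Pi\Td f\in\A(X)^G$, and
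\[
f\mapsto f-\sigma\Pi\Td f=\sigma\mathcal R\ddbar_b\Td f
\]
is a compact operator on the Banach space $\A(Y_G)$. So $f\mapsto\sigma\Pi\Td f$ is Fredholm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By Lemma~\ref{l:max}(2), only surjectivity is left. Following \cite{HHMM}, consider the conductor
\[
I=\{g\in\A(X)^G;\ \sigma(g)\A(Y_G)\subset\sigma(\A(X)^G)\}.
\]
It is the annihilator of a finite dimensional module, so it has finite codimension.

Let $\Omega$ be a component of $X\setminus Y$. Its closure contains a point $y\in Y$, so one of the functions $e_\lambda$ attached to $y$ is non-constant on $\Omega$. Some non-zero polynomial in $e_\lambda$ belongs to $I$. By Lemma~\ref{l:max}(1), we obtain $g\in I$ whose zero set is nowhere dense in $\Omega$.

Let $f\in\A(Y_G)$. On $\Omega\setminus\{g=0\}$ put $u=\sigma^{-1}(f\sigma g)/g$. Since $\sigma$ is multiplicative and injective, $u^kg=\sigma^{-1}(f^k\sigma g)$. Since $\sigma$ is isometric, $|u|^k|g|\leq\sup|f|^k\sup|g|$ for all $k$. So $u$ is bounded, and by Riemann's theorem it extends to a smooth CR function on $\Omega$. Multiplicativity also gives $ug'=\sigma^{-1}(f\sigma g')$ for every $g'\in I$. We have thus defined an invariant CR function $u$ on $X\setminus Y$.

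Let $u_y$ be a local extension of $f$ as in Theorem~\ref{t:loc}. By Lemma~\ref{l:max}(3), we have $u_yg'=\sigma^{-1}(f\sigma g')$ on $U_{y,\delta}$ for all $g'\in I$. Hence $u=u_y$ on $U_{y,\delta}\setminus Y$. So $u$ extends to an element of $\A(X)^G$ with $\sigma u=f$.

Finally, $\A(X)^G$ has no idempotents other than $0$ and $1$, so $Y_G$ is connected.
\end{proof}

\section{The proof of Theorem~\ref{t:B}}

\subsection{A semi-classical estimate}
Let $(P,\beta,J,G)$ be a Hamiltonian datum of dimension at most $2n$, and put $\ell=n+1$. For $k\in\R$, let $\nabla^k=d-ik\beta$ and let $\ddbar_k$ be its $(0,1)$-part. Fix finitely many vector fields $Z_a$ spanning $TP$ on the compact set under consideration, and put
\[
\norm v_{j,k}^2=\sum_{i\leq j}\ \sum_{a_1,\dots,a_i}\jk^{-i}\norm{\nabla^k_{Z_{a_1}}\cdots\nabla^k_{Z_{a_i}}v}^2 .
\]
Here $\norm\cdot$ is the $L^2(P)$ norm. We write $\norm\cdot_{Y_P}$ for the $L^2(Y_P^\reg)$ norm. Iterated covariant derivatives for an invariant metric give norms uniformly equivalent to $\norm\cdot_{j,k}$. For $v$ supported in a fixed compact set we have
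\begin{align}
\norm v_{\ell,k}&\leq C\big(\jk^{-1/2}\norm{\ddbar_kv}_{\ell-1,k}+\norm v\big),\label{e:ell}\\
\jk^{-c/4}\norm v_{Y_P}&\leq C\norm v_{\ell,k}.\label{e:trace}
\end{align}
(If $c$ is not constant, the weight is taken inside the integral.) To see this, work on a ball of radius $\jk^{-1/2}$, remove the value of $k\beta$ at the center by a gauge transformation, and rescale to unit size. Then \eqref{e:ell} is the interior elliptic estimate, and \eqref{e:trace} follows from Sobolev's inequality and \eqref{e:vol}.

The main point is a converse of \eqref{e:trace} for invariant functions.

\begin{theorem}\label{t:semi}
Let $B\subset P$ be compact and invariant, and let $\varepsilon>0$. There are $C$ and $k_0$ such that, for $k\geq k_0$ and all smooth invariant $v$ supported in $B$,
\begin{equation}\label{e:semi}
\norm v^2\leq C\big(k^{-1}\norm{\ddbar_kv}^2+k^{-c/2}\norm v^2_{Y_P}\big)+\varepsilon\norm v^2_{\ell,k}.
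\end{equation}
\end{theorem}

\begin{proof}
Call $y\in P$ \emph{good} if, for each $\varepsilon$, the assertion holds for functions supported in some neighborhood of $Gy$, which may depend on $\varepsilon$. If all points of $B$ are good, the theorem holds for $B$. Indeed, apply the local estimates to $\chi_iv$, where $\sum\chi_i^2=1$ on $B$. For large $k$ we have $\sum\norm{\chi_iv}^2_{\ell,k}\leq2\norm v_{\ell,k}^2$, and the terms $Ck^{-1}\norm{v\ddbar\chi_i}^2$ can be absorbed.

For invariant $v$ we have $\nabla^k_{\xi_P}v=-ik\beta(\xi_P)v$. So points outside $Y_P$ are good. For $y\in Y_P$ we argue by induction on the dimension, and then on the number of components, of the stabilizer $K$. The induction runs over all Hamiltonian data at once. We use the normal form \eqref{e:nf}; the change of $\beta$ made there is an invariant gauge transformation. On $N$ and on $\R^e\times N$, we write $\norm\cdot_{\ell,1}$ for the norm formed with $d-i\beta_N$ and the coordinate fields.

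\emph{Step 1.} We claim that for each $\varepsilon$ there is $C$ such that
\begin{equation}\label{e:flat}
\norm v^2\leq C\big(\norm{\ddbar_1v}^2+\norm v^2_{Y_N}\big)+\varepsilon\norm v^2_{\ell,1},\qquad v\in C_0^\infty(N)^K.
\end{equation}
Write $z=(z',z'')$ with $z''\in N^K$ and $z'\perp N^K$. For $a\in N^K$, the magnetic translation
\[
v(z)\mapsto e^{\frac i2d\beta_N(a,z)}v(z-a)
\]
preserves $K$-invariance and every term of \eqref{e:flat}.

The points of $B_0=\{1\leq|z'|\leq4,\ |z''|\leq1\}$ have stabilizers properly contained in $K$. By induction, \eqref{e:semi} holds on $B_0$ for the datum $(N,\beta_N,i,K)$. Dilate by $\sqrt k$. We find that \eqref{e:flat} holds, with one constant $C$, for $v$ supported in any set $a+RB_0$ with $a\in N^K$ and $R\geq\sqrt{k_0}$.

Choose invariant functions $\chi_i$ supported in sets $a+2^jRB_0$, $j\geq0$, with bounded overlap and with derivatives $O(R^{-1})$. We require $\sum\chi_i^2\leq1$, with equality for $|z'|\geq2R$. Summing over $i$, we get for large $R$
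\begin{equation}\label{e:outer}
\int_{|z'|\geq2R}|v|^2\leq2C\big(\norm{\ddbar_1v}^2+\norm v^2_{Y_N}\big)+3\varepsilon\norm v^2_{\ell,1}.
\end{equation}

Fix such an $R$. Let $O$ be the product of $\{|z'|<2R\}$ and the unit cube of $N^K$ centered at $0$. Suppose that $v\in H^\ell(O)^K$ satisfies $\ddbar_1v=0$ and vanishes on $Y_N\cap O$. Then $e^{|z|^2/4}v$ is holomorphic. The homogeneous terms of its Taylor series are invariant and vanish on the cone $Y_N$, so $v=0$.

Since $H^\ell(O)\to L^2(O)$ is compact, the usual argument by contradiction now gives \eqref{e:flat} for all $v\in H^\ell(O)^K$, with all norms taken over $O$. We sum this estimate over the lattice translates of $O$ and add \eqref{e:outer}. As $\varepsilon$ is arbitrary, this proves the claim.

\emph{Step 2.} We claim that for each $\varepsilon$ there is $C$ such that, for $v\in C_0^\infty(\R^e\times N)^K$,
\begin{equation}\label{e:flat2}
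\norm v^2\leq C\big(\norm{(\partial_\eta+\eta)v}^2+\norm{\ddbar_1v}^2+\norm{v(0,\cdot)}^2_{Y_N}\big)+\varepsilon\norm v^2_{\ell,1},
\end{equation}
where $\ddbar_1$ acts in $z$. Let $g=\pi^{-e/4}e^{-|\eta|^2/2}$, $v_0(z)=\int vg\,d\eta$ and $v_1=v-gv_0$. The spectral gap of the harmonic oscillator gives $\norm{v_1}\leq\norm{(\partial_\eta+\eta)v}$. We also have
\[
\norm{\ddbar_1v_0}\leq\norm{\ddbar_1v},\qquad\norm{v_0}_{\ell,1}+\norm{v_1}_{\ell,1}\leq C\norm v_{\ell,1}.
\]
By \eqref{e:vol} and the compactness of $H^\ell\to C^0$ on unit balls, for each $\varepsilon'>0$ we have
\[
\norm{v_1(0,\cdot)}^2_{Y_N}\leq\varepsilon'\norm{v_1}^2_{\ell,1}+C_{\varepsilon'}\norm{v_1}^2.
\]
Apply \eqref{e:flat} to $v_0$, use $g(0)v_0=v(0,\cdot)-v_1(0,\cdot)$, and then take $\varepsilon'$ small. This gives \eqref{e:flat2}.

\emph{Step 3.} Let $v$ be invariant on $P$ and supported within distance $\delta$ of $Gy$. Put $\Td v(\eta,z)=v(\eta/\sqrt k,z/\sqrt k)$ and $\kappa=k^{-(e+\dim_\R N)/2}$. By invariance and the formula for $c$, we have, with constants independent of $k$ and $\delta$,
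\[
\kappa\norm{\Td v}^2\asymp\norm v^2,\qquad\kappa\norm{\Td v(0,\cdot)}^2_{Y_N}\asymp k^{-c/2}\norm v^2_{Y_P},\qquad\kappa\norm{\Td v}^2_{\ell,1}\leq C\norm v^2_{\ell,k}.
\]
On the slice, \eqref{e:nf} gives $\nabla^k_{\partial_{\eta_j}-i\xi_{j,P}}v=(\partial_{\eta_j}+k\eta_j)v$. The fields $\partial_{\eta_j}-i\xi_{j,P}$ and $\partial_{\ol z_j}$ are of type $(0,1)$ at $y$. Therefore
\[
\kappa\big(\norm{(\partial_\eta+\eta)\Td v}^2+\norm{\ddbar_1\Td v}^2\big)\leq Ck^{-1}\norm{\ddbar_kv}^2+C\delta^2\norm v^2_{1,k}.
\]
Insert these estimates in \eqref{e:flat2} and then choose $\delta$ small. This shows that $y$ is good.
\end{proof}

For $k\leq-k_0$ with $k_0$ large, integration by parts and the positivity of $d\beta(\cdot,J\cdot)$ give the standard estimate $|k|\norm v^2\leq C\norm{\ddbar_kv}^2$. Combine this with \eqref{e:ell}, and with \eqref{e:semi} for small $\varepsilon$. For all $k\in\R$ and all invariant $v$ supported in $B$, we obtain
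\begin{equation}\label{e:all}
\norm v_{\ell,k}\leq C\big(\jk^{-1/2}\norm{\ddbar_kv}_{\ell-1,k}+\jk^{-c/4}\norm v_{Y_P}+\jk^{-1/2}\norm v\big).
\end{equation}

\subsection{Regularity of invariant CR distributions}
We work in a flow box, with the datum $(P,\beta,J_0,G)$. Let $\hat w(x,k)$ be the Fourier transform of $w(x,t)$ in $t$, and put
\[
|w|^2_{s,j}=\int\jk^{2s}\norm{\hat w(\cdot,k)}^2_{j,k}\,dk,\qquad|w|^2_{Y,s}=\int\jk^{2s}\norm{\hat w(\cdot,k)}^2_{Y_P}\,dk.
\]
The Fourier transform turns the horizontal lift $Z-\beta(Z)\partial_t$ into $\nabla^k_Z$.

The wave front set of a CR distribution $u$ lies in $\R\alpha$, where $\partial_t$ is elliptic. Hence $u$ is a smooth function of $x$ with values in distributions in $t$. Also, for a cut-off function $\chi$, we have $|\chi u|_{s,\ell}<\infty$ for $s\ll0$, and $\chi u\in H^s$ if and only if $|\chi u|_{s,0}<\infty$.

\begin{theorem}\label{t:reg}
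Each orbit in $Y$ has a neighborhood $U_0$ with the following property. Let $u$ be an invariant CR distribution on an invariant open set $U\subset U_0$, and let $s\in\R$. The following conditions are equivalent:
\begin{enumerate}
\item $u\in H^s_{\rm loc}(U)$;
\item $|\chi u|_{s,\ell}<\infty$ for all $\chi\in C_0^\infty(U)^G$;
\item $|\chi u|_{Y,s-c/4}<\infty$ for all $\chi\in C_0^\infty(U)^G$.
\end{enumerate}
Moreover, if $\chi'\in C_0^\infty(U)^G$ equals $1$ near $\operatorname{supp}\chi$, then
\begin{equation}\label{e:reg}
|\chi u|_{s,\ell}\leq C\big(|\chi u|_{Y,s-c/4}+|\chi'u|_{s-1/2,\ell}\big).
\end{equation}
\end{theorem}

\begin{proof}
Take $U_0\subset B\times(-\delta,\delta)$, where $B$ is a compact neighborhood of the orbit in $P$. Let $d_H$ be the horizontal differential, and let $\ddbar_b^0$ be its $(0,1)$-part for the frozen structure $J_0$. For $w=\chi u$, the equation $\ddbar_bu=0$ gives
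\[
\ddbar_b^0w=a\,d_Hw+b\,\chi'u.
\]
Here $a$ and $b$ are smooth with compact support. Since $a=O(|t|)$, we may assume $\sup|a|\leq C\delta$.

Suppose that the right side of \eqref{e:reg} is finite. For $0<h\leq1$ put $R_h=\langle hD_t\rangle^{-1}$, so that $|R_hw|_{s,\ell}<\infty$. Apply \eqref{e:all} to $\langle hk\rangle^{-1}\hat w(\cdot,k)$ and integrate its square against $\jk^{2s}dk$. We get
\[
|R_hw|_{s,\ell}\leq C_0\big(|R_h\ddbar_b^0w|_{s-1/2,\ell-1}+|w|_{Y,s-c/4}+|w|_{s-1/2,0}\big).
\]
The operator $\langle D_t\rangle^rR_h$ commutes with the horizontal lifts. Its commutator with a compactly supported smooth function has order $r-1$ in $t$, uniformly in $h$. Leibniz' rule therefore gives
\[
|R_h\ddbar_b^0w|_{s-1/2,\ell-1}\leq C_1\delta|R_hw|_{s,\ell}+C|\chi'u|_{s-1/2,\ell}.
\]
The constants $C_0$ and $C_1$ do not depend on $s$, $\delta$, $\chi$ or $h$, and $C$ does not depend on $h$. Fix $\delta$ with $C_0C_1\delta\leq\frac12$, absorb the first term, and let $h\to0$. This proves \eqref{e:reg}.

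Starting from $s\ll0$ and gaining half a derivative at a time, we see that (3) implies (2). The same argument, with \eqref{e:ell} in place of \eqref{e:all}, shows that (1) implies (2). Finally, (2) implies (1) trivially, and it implies (3) by \eqref{e:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Invariant CR distributions are smooth off $Y$ by Lemma~\ref{l:max}. So the first assertion follows from Theorem~\ref{t:reg}, and so does the last.

Take the $\chi_i$ in \eqref{e:Ynorm} supported in sets $U_0$. By Theorem~\ref{t:reg} and the closed graph theorem, on $H^0_b(X)^G_s$ we have
\[
|\chi u|_{s,\ell}\leq C\norm u_s,\qquad\norm u_s\leq C\Big(\sum_i|\chi_iu|_{s,0}+\norm u_{s-1/2}\Big).
\]
The first inequality and \eqref{e:trace} give the upper bound in \eqref{e:B}. Both inequalities and \eqref{e:reg} give
\[
\norm u_s\leq C\big(\norm{\sigma u}_{Y,s-c/4}+\norm u_{s-1/2}\big).
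\]
If $\norm{\sigma u}_{Y,s-c/4}=0$, then $u$ is smooth, and so $u=0$ by Lemma~\ref{l:max}(2). By Rellich's lemma the last term can therefore be dropped. This proves \eqref{e:B}.

In particular, the range of $\sigma$ is complete for $\norm\cdot_{Y,s-c/4}$. By Theorem~\ref{t:A} and the first assertion, it contains every $f\in\A(Y_G)$ with $\norm f_{Y,s-c/4}<\infty$. By Lemma~\ref{l:Kohn}, these functions are dense in it. So the range is $H^0_b(Y_G)_{s-c/4}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:S1}]
The isomorphism of Theorem~\ref{t:A} commutes with the $S^1$ action. A CR function $u$ of weight $m$ is an eigenfunction of the elliptic operator $\ddbar_b^*\ddbar_b-T^2$ with eigenvalue $m^2$. So $\norm u_{c/4}\asymp(1+|m|)^{c/4}\norm u_0$. Now use \eqref{e:B} with $s=c/4$.
\end{proof}

\section{The proof of Theorem~\ref{t:C}}

\subsection{Preparation}
In this section $X$ is strictly pseudoconvex. By \cite{BdM,HL}, it is the smooth boundary of a unique normal Stein space $M$, whose singular set $\mathcal S$ is finite. The $G$-action extends to $\ol M$.

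By Heinzner's theorem \cite{He91}, $M$ is an open subset of a Stein $G^\C$-space $M^\C=G^\C M$. The categorical quotient $\pi_M:M^\C\to Z$ maps $M$ onto the irreducible Stein space $Z$, and $\OO_Z$ is the sheaf of invariant holomorphic functions both of $M$ and of $M^\C$. The singular set of $M^\C$ is again $\mathcal S$.

Let $r:\hat M\to M^\C$ be an equivariant resolution, obtained by blowing up an invariant ideal with zero set $\mathcal S$. Put $D=r^{-1}(M)$ and $\ol D=D\cup X$. This is a compact complex manifold with strictly pseudoconvex boundary. For a manifold with boundary, $H^q$ will denote Dolbeault cohomology computed with $(0,q)$-forms smooth up to the boundary.

We use two classical facts about such manifolds \cite[Chapters IV, V]{FK}. First, for $q\geq1$ the map $H^q(\ol D)\to H^q(D,\OO)$ is an isomorphism of finite dimensional spaces. Second, restriction gives
\begin{equation}\label{e:KR}
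H^q(\ol D)\cong H^q_b(X),\qquad q<n.
\end{equation}
Indeed, for $q\leq n$ the $q$-th cohomology of the kernel of the restriction map is dual to $H^{n+1-q}(D,K_D)$, which vanishes by the Grauert--Riemenschneider theorem; see also \cite{Yau}.

By Lewy's theorem, the map $\Phi$ of Theorem~\ref{t:emb} extends to an isomorphism from a neighborhood of $Gy$ in $\ol D$ onto a neighborhood of $Go$ in $\{\rho\leq0\}$. So $p$ is defined near $Gy$ in $\ol D$, and $\re p>0$ off $Gy$.

\begin{lemma}\label{l:stalk}
Let $B=r^{-1}(r(B))\subset\ol D$ be compact. Suppose that $B$ is the zero set of a smooth plurisubharmonic function $\psi\geq0$ defined near $B$. Then for $q\geq1$,
\[
\varinjlim_{U\supset B}H^q(U)\cong\bigoplus_{x\in r(B)\cap\mathcal S}(R^qr_*\OO)_x,
\]
where $U$ runs through the neighborhoods of $B$ in $\ol D$.
\end{lemma}

\begin{proof}
Let $\rho_M$ be a strictly plurisubharmonic defining function of $\ol M$, and let $\tau$ be a convex cut-off at a small positive number. Consider $D'=\{\rho_M\circ r+C\tau(\psi)<0\}$. For generic large $C$, the boundary of $D'$ is smooth, misses the exceptional set, and is strictly pseudoconvex. Moreover, $r(D')$ is Stein. The sets $\ol{D'}$ form a basis of neighborhoods of $B$ in $\ol D$, and
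\[
H^q(\ol{D'})=H^q(D',\OO)=H^0(r(D'),R^qr_*\OO).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:proper}
The inclusion $D\subset\hat M$ extends to a smooth equivariant map $j:\ol D\setminus Y\to\hat M$. The map $\pi_D=\pi_M\circ r\circ j:\ol D\setminus Y\to Z$ is proper, and $\dim Z\geq\nu+1$.
\end{lemma}

\begin{proof}
At $x\in X\setminus Y$ some field $J\xi_{\ol D}$ points strictly inward. Its flow for a small time $\varepsilon$ maps a neighborhood of $x$ into $D$. Composing with $\exp(-i\varepsilon\xi)\in G^\C$ gives $j$ near $x$.

Let $y\in Y$, and let $\chi$ be a cut-off function on $\ol D$ with small support, equal to $1$ near $Gy$. The forms $p^{-k}\ddbar\chi$, $k\geq1$, are smooth and closed, and $H^1(\ol D)$ is finite dimensional. So there is an invariant function
\[
g=\chi\sum_{k=1}^{k_1}c_kp^{-k}-v,\qquad v\in C^\infty(\ol D),\quad c_{k_1}\neq0,
\]
which is holomorphic in $D$. It tends to infinity at $Gy$, and $g=g_0\circ\pi_D$ with $g_0\in\OO(Z)$. Thus $\pi_D(x)$ leaves every compact set as $x\to Gy$. This proves properness.

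For large $C$, the non-empty open set $D\cap\pi_D^{-1}\{|g_0|>C\}$ lies in the chart $\Phi$. On it, the quotient map $\M\to Q$ factors through $Z$. Hence $\dim Z\geq\dim Q=\nu+1$.
\end{proof}

Let $\mathcal W$ be a complex $G$-manifold, possibly with boundary, with an invariant holomorphic map to $Z$ or to an open subset of $Z$. Let $\mathcal K(\mathcal W)$ be the direct image of the complex of invariant smooth $(0,\bullet)$-forms. It is a complex of fine sheaves. We write $\mathbb H^q(\mathcal W)$ for the cohomology of its compactly supported sections. A morphism of such complexes which is an isomorphism on cohomology sheaves in degrees at most $a$ induces isomorphisms on $\mathbb H^q$ for $q<a$.

\subsection{A vanishing theorem}
The auxiliary factor in the next proof is borrowed from the finite dimensional approximations of classifying spaces, as in \cite{To}.

\begin{theorem}\label{t:van}
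We have $\mathbb H^q(\hat M)=0$ for $q<\dim Z$.
\end{theorem}

\begin{proof}
It suffices to treat the part $\hat M'$ of $\hat M$ over a connected Stein open set $Z'\Subset Z$.

There is an equivariant holomorphic map $F$ from $M^\C$ to a representation $V$ such that $(\pi_M,F):\pi_M^{-1}(Z')\to Z'\times V$ is a closed embedding. Indeed, this holds locally on $Z$ by the slice theorem \cite{Sn}. The sheaf of equivariant maps to a given representation is coherent on $Z$ \cite{Ro}, hence generated by global sections. Finitely many such sections suffice over $Z'$.

The ideal defining $r$ has finite colength. So over $Z'$ it is generated by polynomials in the components of $F$ and in finitely many functions on $Z$. It is therefore generated by a finite dimensional $G^\C$-module. We obtain a closed equivariant embedding $\hat M'\subset Z'\times V\times\PP(V')$ for some representation $V'$.

Let $E$ be the complexification of a faithful real representation of $G$, and put $\PP=\PP(E^{\oplus k})$. Every non-trivial one-parameter subgroup of $G^\C$ has weights of both signs on $E$. By the Hilbert--Mumford criterion, the non-stable vectors lie in finitely many sets $G^\C\cdot(E')^{\oplus k}$ with $E'\subsetneq E$. So the complement of the stable locus $\PP^s$ has codimension at least $k-\dim G$. We take $k=\dim G+n+4$.

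Linearize $A=V\times\PP(V')\times\PP$ by $\OO(1)\boxtimes\OO(a)$. For large $a$, the semistable set $A^{ss}$ contains $V\times\PP(V')\times\PP^s$ \cite[Proposition 2.18]{MFK}. The quotient $A^{ss}/\!/G^\C$ is projective over $V/\!/G^\C$. Put
\[
\mathcal W=(\hat M'\times\PP)\cap(Z'\times A^{ss}).
\]
The complement of $\mathcal W$ in $\hat M'\times\PP$ is analytic of codimension at least $n+4$. Removing an analytic set of codimension $b$ from a complex manifold does not change $H^q(\cdot,\OO)$ for $q\leq b-2$ \cite{Sch}. Since also $H^\bullet(\PP,\OO)=\C$, we get
\[
\mathbb H^q(\hat M')\cong\mathbb H^q(\hat M'\times\PP)\cong\mathbb H^q(\mathcal W),\qquad q\leq n+1.
\]

The quotient $\mathcal Q=\mathcal W/\!/G^\C$ is an irreducible closed subspace of $Z'\times(A^{ss}/\!/G^\C)$, and $\mathcal Q\to Z'$ is projective and surjective. The map $\mathcal W\to\mathcal Q$ is Stein, so the invariant forms on $\mathcal W$ give a fine resolution of $\OO_{\mathcal Q}$. By the slice theorem and Boutot's theorem \cite{Bo}, $\mathcal Q$ has rational singularities. For a projective resolution $\Td{\mathcal Q}\to\mathcal Q$ we thus have
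\[
\mathbb H^q(\mathcal W)=H^q_c(\mathcal Q,\OO)=H^q_c(\Td{\mathcal Q},\OO).
\]

The map $f:\Td{\mathcal Q}\to Z'$ is surjective, and projective locally over $Z'$. For such a map from a connected complex manifold, the sheaves $R^if_*K_{\Td{\mathcal Q}}$ are torsion free \cite{Ko,Ta}. For $i>\dim\mathcal Q-\dim Z$ they vanish at general points, and hence everywhere. Since $Z'$ is Stein, $H^i(\Td{\mathcal Q},K_{\Td{\mathcal Q}})=0$ for all these $i$. Serre duality now gives $H^q_c(\Td{\mathcal Q},\OO)=0$ for $q<\dim Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Let $\mathcal E^\bullet$ be the complex of fine sheaves on $\ol D/G$ formed by the invariant $(0,\bullet)$-forms which are smooth up to the boundary. By Lemma~\ref{l:stalk}, with $B=Gy$ and $\psi=\re p$, the complex $\mathcal E^\bullet|_{Y_G}$ is exact in positive degrees. By Lewy's theorem, its kernel in degree zero consists of the germs along orbits of smooth invariant CR functions on $X$.

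Restriction to $Y$ identifies this kernel with $\OO_b$. It is injective by Lemma~\ref{l:max}(3), and surjective by Theorems~\ref{t:loc} and \ref{t:reg}. So $\mathcal E^\bullet|_{Y_G}$ is a fine resolution of $\OO_b$. Since $\pi_D$ is proper, the invariant forms which vanish near $Y$ are exactly the compactly supported sections of $\mathcal K(\ol D\setminus Y)$. We obtain an exact sequence
\begin{equation}\label{e:seq}
\mathbb H^q(\ol D\setminus Y)\to H^q(\ol D)^G\to H^q(Y_G,\OO_b)\to\mathbb H^{q+1}(\ol D\setminus Y)\to H^{q+1}(\ol D)^G.
\end{equation}

The map $j^*:\mathcal K(\hat M)\to\mathcal K(\ol D\setminus Y)$ is an isomorphism on cohomology sheaves. In degree zero both sheaves are $\OO_Z$. In degree $q\geq1$, both stalks at $z\in Z$ are the invariant part of $\bigoplus(R^qr_*\OO)_x$, summed over $x\in\mathcal S\cap\pi_M^{-1}(z)$. For $\hat M$ this is Cartan's Theorem B. For $\ol D\setminus Y$ it is Lemma~\ref{l:stalk}, with $B=\pi_D^{-1}(z)$ and $\psi=\sum|\zeta_i\circ\pi_D|^2$, where the $\zeta_i$ generate the maximal ideal at $z$.

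By Theorem~\ref{t:van} and Lemma~\ref{l:proper}, we conclude that $\mathbb H^q(\ol D\setminus Y)=0$ for $q\leq\nu$. The isomorphism now follows from \eqref{e:seq} and \eqref{e:KR}.

If $Y=Y^\reg$, then restriction of invariant forms to $T^{0,1}X\cap\C TY$ maps $\mathcal E^\bullet|_{Y_G}$ to the $\ddbar_b$-complex of $Y_G$. The latter complex has kernel $\OO_b$ and is locally exact in degrees $1,\dots,\nu-1$ \cite{AH}. So this map induces $H^q(Y_G,\OO_b)\cong H^q_b(Y_G)$ for $q<\nu$.
\end{proof}

\section{Examples}\label{s:ex}

If $X$ is the circle bundle in the dual of a Hermitian line bundle $L\to M$, then the $m$-th Fourier component of $H^q_b(X)$ is $H^q(M,L^m)$. In the first two examples, $M'$ is a product of projective lines with trivial $G$-action, and $L'$ has degree $\pm2$ on each factor. Thus $H^\bullet(M',L'^m)\neq0$ for all $m\geq1$. All metrics in these two examples are the standard ones.

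\begin{example}
\emph{Singular reduction fails for other signatures.} Let $M=\PP^1\times M'$ and $L=\OO(-2)\boxtimes L'$. Let $G=S^1$ rotate $\PP^1$, with the lift which is trivial on the fiber over one fixed point. The reduction is $(M',L')$. But $0$ is not a weight of $H^1(\PP^1,\OO(-2m))$, so $H^\bullet(M,L^m)^G=0$ for all $m\geq1$. Every non-degenerate signature with a negative eigenvalue occurs in this way.
\end{example}

\begin{example}
\emph{Small $m$ must be excluded in \cite{HH}.} Let $G=SU(2)/\{\pm1\}$ act by left multiplication on the projective space $\PP^3$ of $2\times2$ matrices. Let $M=\PP^3\times M'$ and $L=\OO(-2)\boxtimes L'$. The zero level is $PU(2)\times M'$, the action on it is free, and the reduction is $(M',L')$. But $H^\bullet(M,L)=0$.
\end{example}

\begin{example}
\emph{Theorem~\ref{t:C} fails for $q=\nu$.} Let $S^1$ act on $S^5\subset\C^3$ with weights $(1,1,-1)$. The action on $Y$ is free, $\nu=1$, and $H^1_b(S^5)=0$. Here $Z$ is a smooth Stein surface, and \eqref{e:seq} gives $H^1(Y_G,\OO_b)\cong H^2_c(Z,\OO)$, which is infinite dimensional.
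\end{example}

\begin{example}
\emph{Positivity on $Y$ alone does not suffice in Theorem~\ref{t:C}.} Let $(M_1,L_1)$ be the smooth polarized toric compactification of $\C^3$ defined by the monomials $z_1^{i_1}z_2^{i_2}w^l$ with $l\leq1$ and $i_1+i_2\leq1+2l$. Give $L_1$ a $U(2)\times S^1$-invariant Fubini--Study metric. Let $G=SU(2)\times S^1$ act by
\[
(A,t)(z,w)=(tAz,t^{-1}w).
\]
The $SU(2)$-part of the moment map vanishes only over the edge $i_1=i_2=0$ of the polytope. The $S^1$-part is, up to a constant factor, $i_1+i_2-l$. So the zero level is the origin.

Let $\Gamma\cong\PP^1$ be the line at infinity of the plane $w=0$. We label equivariant line bundles on $\Gamma$ by their degree and their $S^1$-weight. Then $L_1|_\Gamma$ has label $\lambda=(1,1)$. The conormal bundle has local generators $1/z_1$ and $z_1^2w$, and it splits into line bundles with labels $\gamma_1=(-1,-1)$ and $\gamma_2=(2,1)$. The total space of the normal bundle is an invariant open subset of $M_1$.

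Let $\varphi:M_2\to M_1$ be the blow-up of $\Gamma$, with exceptional divisor $E$, and put $L_2=\varphi^*L_1\otimes\OO(3E)$. Then $\varphi_*L_2=L_1$, which has no higher cohomology. The sheaf $R^1\varphi_*L_2$ is filtered by the line bundles on $\Gamma$ with labels $\lambda-a\gamma_1-b\gamma_2$, where $a,b\geq1$ and $a+b\leq3$. These labels are $(0,1)$, $(1,2)$ and $(-2,0)$. Only the last has $S^1$-weight zero, so
\[
H^2(M_2,L_2)^G\cong H^1(\PP^1,\OO(-2))=\C.
\]

Let $\varrho$ be the squared fiber norm on the normal bundle. Define a metric on $\OO(E)$ by giving its canonical section the squared norm $g(\varrho/\varepsilon)$. Here $g(x)=x$ near $0$, $g=1$ for $x\geq2$, and $0\leq xg'/g\leq1$. The moment maps of $L_2$ and $L_1$ agree where $\varrho\geq2\varepsilon$.

The remaining region is swept out under $G$ by the fiber over a torus-fixed point of $\Gamma$. On that fiber, the moment map of the maximal torus takes values within $o(1)$, as $\varepsilon\to0$, of the triangle with vertices
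\[
\lambda=(1,1),\qquad\lambda-3\gamma_1=(4,4),\qquad\lambda-3\gamma_2=(-5,-2).
\]
The points $(x,y)$ of this triangle satisfy $2y-x\geq1$. So for small $\varepsilon$ the zero level is still the origin, where $L_2$ is positive.

Now let $X$ be the circle bundle associated with $L_2\boxtimes\OO(1)\to M_2\times\PP^3$. Assumptions~\ref{a:1} and \ref{a:2} hold, with $Y_G=S^7$ and $\nu=3$. But $H^2_b(X)^G\neq0$, while $H^2_b(Y_G)=0$.
\end{example}

\end{document}
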